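\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Alfv\'en waves in large boxes]{A short proof of global existence and stability of viscous Alfv\'en waves in large periodic boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of L.~Xu and J.~Zhang on the incompressible MHD system with small viscosity and resistivity $\mu$, near a constant magnetic field, in the periodic box $[-L,L]^3$. The hypotheses on the data are theirs, and the conclusions are somewhat stronger:
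\begin{enumerate}
\item {\bf Local existence:} their weighted energies, diffusions and characteristic fluxes are bounded uniformly in $\mu$ and $L$ on $[0,L/2]$, instead of $[0,\log L]$;
\item {\bf Global extension:} the solution is global as soon as $L\geq 2\mu^{-5}$, and its energy obeys an explicit decay estimate, which implies theirs.
\end{enumerate}
The first result comes from one energy identity with periodic weights moving at constant speed, used at every order of differentiation. The second comes from Leray's choice of a time at which the dissipation is small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A conducting fluid in a strong uniform magnetic field carries two families of waves, found by Alfv\'en \cite{Al}, which travel in opposite directions along the field. The nonlinearity couples each family only to the other one. In the whole space the two families meet once and separate, so small localized waves are stable however small the viscosity is. In a periodic box they meet again and again, and one needs the box to be so large that diffusion takes over before the second meeting. Xu and Zhang \cite{XZ} turned this picture into a theorem. The purpose of this paper is to prove their results by a much shorter argument.

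\subsection{Problem formulation and literature review}

We identify $Q_L=[-L,L]^3$ with the torus $\R^3/(2L\Z)^3$. Let $v$ be the velocity, $b$ the magnetic field and $e_3=(0,0,1)$ the background field. Set $Z_\pm=v\pm b$ and $z_\pm=Z_\pm\mp e_3$. When viscosity and resistivity both equal $\mu>0$, the incompressible MHD system reads
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\p_tz_\pm\mp\p_3z_\pm+z_\mp\cdot\na z_\pm-\mu\Delta z_\pm=-\na p,\qquad \dive z_\pm=0,\\
&z_\pm|_{t=0}=z_{\pm,0},
\end{aligned}\right.
\end{equation}
where $z_\pm$ and the total pressure $p$ are periodic.

In the whole space, Bardos, Sulem and Sulem \cite{BSS} constructed global small solutions for $\mu=0$. Stability uniformly in $\mu$ was proved by He, Xu and Yu \cite{HXY}, using logarithmic weights transported along the nonlinear characteristics, and by Cai and Lei \cite{CL}, using power weights in $x\pm te_3$ and Alinhac's ghost weight \cite{Ali}. Wei and Zhang \cite{WZ} then gave a short proof of unweighted Sobolev bounds by a comparison principle. For recent work with unequal viscosity and resistivity, see \cite{JRZ}. In these results the domain is unbounded in the direction of the field. For the Navier--Stokes equations with fixed viscosity, the transfer of regularity from $\R^3$ to large boxes is studied in \cite{Ro}. The periodic problem \eqref{MHD} was solved in \cite{XZ} by adapting the method of \cite{HXY}, and we know of no other proof.

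The closest precedent for our method is \cite{CL}. From it we take the straight weights, the ghost weight, and the treatment of the pressure by weighted bounds for singular integrals. The viscous theorem of \cite{CL} requires $\langle x\rangle^\sigma z_{\pm,0}\in L^2$ for some $\sigma>\frac12$ and $|\na|^{-1}z_{\pm,0}\in L^2$. Here only a logarithmic weight on $z_{\pm,0}$ is available, and the domain is compact. We also use a commutator argument of Stein \cite{St} and Leray's argument for eventual regularity \cite{Le}; both are proved below in the form we need. No result of \cite{XZ}, \cite{HXY}, \cite{CL} or \cite{WZ} is used.

\subsection{Difficulties, key observations and strategies}

The length of the proof in \cite{XZ} has three main sources. The weights depend on the solution and are not periodic, which creates boundary and interface terms. The pressure is expanded into image charges at the two lowest orders, while the vorticity and a weighted div-curl lemma are used at the others. The decay is obtained by iterating a frequency splitting in Lagrangian coordinates. The following observations remove these steps.

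{\it (1). Straight periodic weights suffice.} The energy puts the weight $r\log^2r$ on $\na z_\pm$ but only $\log^2r$ on $z_\pm$. Nevertheless, the embedding $\dot H^1\subset L^6$ shows that $z_\pm$ itself decays pointwise like the integrable function $(r\log^2r)^{-1}$. (This decay is noted for the initial data of \cite{HXY} in a remark following \cite[Theorem 1.1]{WZ}.) Hence we can work with functions of the distance on the torus from $x$ to $\mp te_3$. These are periodic and Lipschitz, and no boundary term arises.

{\it (2). The characteristics can be treated last.} By the same decay, they stay within a small distance of straight lines. The characteristic fluxes then follow from a trace inequality, after the energy estimate has been closed.

{\it (3). The diffusion bound already contains the decay.} It provides a time at which all derivatives of $z_\pm$ are small. At that time the logarithmic weight makes $z_\pm$ small in $L^2$ as well.

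Accordingly, Section \ref{sec2} proves one cubic a priori inequality and deduces the local theorem, and Section \ref{sec3} deduces the global theorem. The singular integral estimate is proved in the Appendix.

\subsection{The characteristic geometries}

The objects in this subsection are those of \cite{XZ}. They enter the statements, but not the proof of the a priori inequality. Write $|x|_L$ for the distance from $x\in\R^3$ to $(2L\Z)^3$, and $|s|_L$ for the distance from $s\in\R$ to $2L\Z$. Extend $z_\pm$ periodically, let $\cL_\pm=\p_t+Z_\pm\cdot\na$, and define $x^\pm(t,x)\in\R^3$ by
\[
\cL_\pm x^\pm=0,\qquad x^\pm(0,x)=x.
\]
For a large parameter $R\leq L$, the characteristic weights on $Q_L$ and the characteristic hypersurfaces are
\[
\langle w_\pm\rangle=\bigl(R^2+|x_1^\pm|^2+|x_2^\pm|^2+|x_3^\pm|_L^2\bigr)^{\frac12},\qquad
C^\pm_{t,a}=\{(\tau,x)\in[0,t]\times Q_L:\ x_3^\pm(\tau,x)=a\}.
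\]
The quantity $|x_3^\pm|_L$ is denoted by $|u_\pm|$ in \cite{XZ}, and $R\leq L$ is a standing assumption there too.

\subsection{Main results}

\subsubsection{Local well-posedness}
Fix an integer $N\geq7$. For $r\geq R$ let $\ell(r)=\log^2r$ and $\omega(r)=r\log^2r$. The weight attached to derivatives of order $k$ is $\Phi_k$, where
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_0=\ell,\qquad \Phi_1=\dots=\Phi_{N+1}=\omega,\qquad \Phi_{N+2}=\sqrt\mu\,\omega,\\
\Phi_{N+3}=\Bigl(\frac{\mu r}{\log L}\Bigr)^{\frac12}\ell,\qquad
\Phi_{N+4}=\frac{\sqrt\mu}{\log L}\,\ell,\qquad
\Phi_{N+5}=\Bigl(\frac\mu L\Bigr)^{\frac12}.
\end{gathered}
\end{equation}
The top order is $K=N+5$ if $L\geq e^{1/\mu}$, which is the case considered in \cite{XZ}, and $K=N+2$ otherwise. With $|\na^kf|^2=\sum_{|\alpha|=k}|\p^\alpha f|^2$, the weighted energies, diffusions and fluxes are
\begin{align*}
\cE^w_\pm(t)&=\sum_{k=0}^K\int_{Q_L}\Phi_k(\langle w_\mp\rangle)^2|\na^kz_\pm|^2\,dx,\\
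\cD^w_\pm(t)&=\mu\sum_{k=0}^K\int_0^t\!\!\int_{Q_L}\Phi_k(\langle w_\mp\rangle)^2|\na^{k+1}z_\pm|^2\,dx\,d\tau,\\
\cF_\pm(t)&=\sum_{k=0}^{N+1}\ \sup_{|a|\leq L/4}\int_{C^\pm_{t,a}}\Phi_k(\langle w_\mp\rangle)^2|\na^kz_\pm|^2\,d\sigma .
\end{align*}
We put $\cE^w(0)=\cE^w_+(0)+\cE^w_-(0)$. Note that $\langle w_\pm\rangle=(R^2+|x|^2)^{1/2}$ at $t=0$.

\begin{theorem}[Local existence]\label{thm1}
There are constants $R_0\geq e^8$, $\e_0\in(0,1)$ and $C$, depending only on $N$, with the following property. Let $0<\mu\leq\frac12$ and $R_0\leq R\leq L$, and let $z_{\pm,0}\in H^K$ be periodic and divergence free, with $\cE^w(0)\leq\e_0^2$. Then \eqref{MHD} has a unique solution in $C([0,L/2];H^K)\cap L^2(0,L/2;H^{K+1})$, and
\begin{equation}\label{main1}
\sup_{0\leq t\leq L/2}\cE^w_\pm(t)+\cD^w_\pm(L/2)+\cF_\pm(L/2)\leq C\,\cE^w(0).
\end{equation}
\end{theorem}

\begin{remark}
For $L\geq e^{1/\mu}$, the functionals $\cE^w_\pm$ and $\cD^w_\pm$ are those of \cite{XZ} with $N_*=N$, up to the constants involved in counting multi-indices. The flux $\cF_\pm$ dominates theirs, which contains only derivatives of $\operatorname{curl}z_\pm$ at orders $k\geq2$. Since $\log L\leq L/2$, Theorem \ref{thm1} contains \cite[Theorem 1.1]{XZ}.
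\end{remark}

\subsubsection{Global well-posedness and dynamics}
For $z=(z_+,z_-)$, define the unweighted energy and its rate of dissipation by
\[
\cE(t)=\sum_{k=0}^{N+1}\|\na^kz\|_2^2+\mu\|\na^{N+2}z\|_2^2,\qquad
\cD(t)=\mu\sum_{k=0}^{N+1}\|\na^{k+1}z\|_2^2+\mu^2\|\na^{N+3}z\|_2^2.
\]

\begin{theorem}[Global existence and decay]\label{thm2}
If $\e_0=\e_0(N)$ is small enough, the solution of Theorem \ref{thm1} has the following properties.
\begin{enumerate}
\item If $L\geq2\mu^{-5}$, it extends to a unique global solution, and for all $t\geq\mu^{-5}$,
\begin{equation}\label{main2}
\sup_{\tau\geq t}\cE(\tau)+\int_t^\infty\cD(\tau)\,d\tau\leq\frac{C\,\cE^w(0)}{\log^4\bigl(\mu\min\{t,L/2\}\bigr)},\qquad C=C(N).
\end{equation}
\item For every $\e_\mu>0$ there are an integer $n_0\geq1$ and a scale $L_\mu\geq e^{1/\mu}$, depending only on $N$, $\mu$ and $\e_\mu$, such that for $L\geq L_\mu$ the solution is global and, with $t_n=n\log L/n_0$,
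\[
\cE(t_n)\leq\e_0^{n+2}\quad(1\leq n\leq n_0),\qquad
\sup_{t\geq\log L}\cE(t)+\int_{\log L}^\infty\cD(t)\,dt\leq\e_0^{n_0+2}<\e_\mu^2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Taking for $\e_\mu$ the small-data threshold of \cite{XZ}, part (2) gives \cite[Theorem 1.2]{XZ}, with $C_1=1$ and $\e_1=\e_0$ in the notation used there. Part (1) shows that for global existence alone a polynomial size of the box is enough. Like $L_\mu$ in \cite{XZ}, our thresholds are sufficient conditions, and we do not claim that they are optimal.
\end{remark}

\noindent{\bf Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(Q_L)$, and $\|\cdot\|$ for the space-time norm of $L^2([0,T]\times Q_L)$. The constants implicit in $\lesssim$ and $\sim$ depend only on $N$. The system is unchanged when $+$ and $-$ are exchanged and $e_3$ is replaced by $-e_3$, so we usually treat $z_+$ only. We often use the Sobolev inequality
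\begin{equation}\label{Sob}
\|f\|_6\lesssim\|\na f\|_2+L^{-1}\|f\|_2,
\end{equation}
whose constant is independent of $L$ by scaling.

\section{Main a priori estimates and proof of Theorem \ref{thm1}}\label{sec2}

\subsection{The norm for the method of continuity}

We use the classical local theory for fixed $\mu>0$ (see for instance \cite{ST}). Periodic divergence-free data in $H^K$ generate a unique solution in $C_tH^K\cap L^2_tH^{K+1}$ on a short time interval. It is smooth for $t>0$, and it can be continued as long as its $H^K$ norm stays bounded.

Consider such a solution on $[0,T]$, with $T\leq L/2$. The straight weights for $z_\pm$ are
\[
\rho_\pm=\bigl(R^2+|x\pm te_3|_L^2\bigr)^{\frac12},\qquad
m_k^\pm=\Phi_k(\rho_\pm),\qquad \ell_\pm=\ell(\rho_\pm),\qquad\omega_\pm=\omega(\rho_\pm).
\]
They are periodic and Lipschitz, and
\[
(\p_t\mp\p_3)\rho_\pm=0,\qquad|\na\rho_\pm|\leq1,\qquad R\leq\rho_\pm\leq2L.
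\]
For $a\in\R$, let $S^\pm_a=\{(t,x)\in[0,T]\times Q_L:|x_3\mp t-a|_L\leq1\}$. This slab moves in the direction opposite to the wave $z_\pm$. Define $X=X(T)$ by $X^2=\sum_{k=0}^KX_k^2$, where
\[
X_k^2=\sum_\pm\Bigl(\sup_{t\leq T}\|m_k^\pm\na^kz_\pm\|_2^2+\sup_a\iint_{S_a^\pm}|m_k^\pm\na^kz_\pm|^2\,dx\,dt+\mu\|m_k^\pm\na^{k+1}z_\pm\|^2\Bigr).
\]
The function $X(T)$ is continuous, and $X(0)^2=\cE^w(0)$. The main estimate needs no smallness assumption.

\begin{proposition}\label{prop}
If $R_0$ is large enough, there is $C_0=C_0(N)\geq1$ such that for $T\leq L/2$,
\[
X^2\leq C_0\bigl(\cE^w(0)+X^3\bigr).
\]
\end{proposition}

\subsection{Preliminary estimates}

\subsubsection{The weights}
Call a positive $C^1$ function $\Phi$ on $[R,\infty)$ \emph{admissible} if $0\leq r\Phi'(r)\leq\frac54\Phi(r)$. For such a function,
\[
|\na\Phi(\rho_\pm)|\leq\tfrac54\,\Phi(\rho_\pm)/\rho_\pm,\qquad\Phi(2r)\leq3\Phi(r),
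\]
and the values of $\Phi(\rho_\pm)$ on any unit ball are comparable. Since $\log R\geq8$, each $\Phi_k$ is admissible. From \eqref{Phi} we read off, for $k\leq K$,
\begin{equation}\label{chain}
\Phi_k/r\leq\Phi_{k-1}\quad(k\geq1),\qquad
\Phi_k\leq\Phi_{k-1}\quad(k\geq2),\qquad
\Phi_k\leq\sqrt\mu\,\Phi_{k-1}\quad(k\geq N+2).
\end{equation}
For $k\geq N+3$ these use $1/\log L\leq\mu$ and $\log^3L\leq L$. The relation $L\geq e^{1/\mu}$ is used nowhere else in this section.

Let $\gamma(s)=1/\omega\bigl((R^2+|s|_L^2)^{1/2}\bigr)$. Then
\begin{equation}\label{gamma}
\frac1{\omega_\pm}\leq\gamma(x_3\pm t),\qquad\int_{-L}^L\gamma(s)\,ds\leq\frac2{\log^2R}+\frac2{\log R}\leq1.
\end{equation}

The weight for the pressure will be
\[
W=\bigl(\omega_+^2+\omega(R+t)\,\omega_+\bigr)^{\frac12}.
\]
For each $t$ it is an admissible function of $\rho_+$. Moreover,
\begin{equation}\label{W}
\omega_++\ell_+\omega_-^{1/2}\lesssim W\lesssim\omega_+\omega_-^{1/2}.
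\end{equation}
Indeed, for $t\leq L/2$ the points $\pm te_3$ are at distance $2t$ on the torus, so $\rho_-\leq\rho_++2t$ and $\rho_++\rho_-\geq R+t$. Hence $\max\{\rho_+,R+t\}\sim\max\{\rho_+,\rho_-\}$, and so $W^2\sim\omega_+(\omega_++\omega_-)$. Now \eqref{W} follows from $\ell^2\lesssim\omega$ and $\omega\geq1$.

\subsubsection{Sobolev and bilinear estimates}

\begin{lemma}\label{lemS}
We have
\begin{align}
\|\omega_\pm\na^iz_\pm\|_{L^\infty_{t,x}}&\lesssim X,&&0\leq i\leq N-1,\label{a}\\
\|\omega_-^{-1/2}m_k^+\na^kz_+\|&\lesssim X,&&0\leq k\leq K,\label{b}\\
\|\omega_-^{-1/2}\omega_+\na^jz_+\|_{L^2_tL^\infty_x}&\lesssim X,&&1\leq j\leq N-1,\label{c}\\
\|m_k^\pm\na^iz_\pm\|&\lesssim X,&&2\leq i\leq k,\quad N+2\leq k\leq K.\label{d}
\end{align}
\end{lemma}

\begin{proof}
For $i\geq1$, \eqref{a} follows from the embedding $H^2\subset L^\infty$ on unit balls. For $i=0$, we use \eqref{Sob} and $|\na\omega_\pm|+\omega_\pm/L\lesssim\ell_\pm$ to get
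\[
\|\omega_\pm z_\pm\|_6\lesssim\|\omega_\pm\na z_\pm\|_2+\|\ell_\pm z_\pm\|_2\lesssim X.
\]
On a unit ball $B$ we have $\|z_\pm\|_{L^\infty(B)}\lesssim\|z_\pm\|_{L^6(B)}+\|\na z_\pm\|_{L^\infty(B)}$. Together with the case $i=1$, this gives the case $i=0$.

The values of $\gamma$ on an interval of length $2$ are comparable. Therefore
\[
\omega_-^{-1}\leq\gamma(x_3-t)\lesssim\int_{-L}^L\gamma(a)\,\mathbf 1_{S_a^+}\,da,
\]
and \eqref{b} follows from \eqref{gamma}. The embedding $H^2\subset L^\infty$ on unit balls turns \eqref{b} into \eqref{c}. Finally, in the range of \eqref{d}, \eqref{chain} gives $m_k^\pm\leq\sqrt\mu\,m_{i-1}^\pm$, so the diffusion term of $X_{i-1}$ gives the bound.
\end{proof}

The source terms for $\na^kz_+$ will be controlled by
\[
B_k=|z_-||\na z_+|+\sum_{i,j\geq1,\ i+j\leq k+1}|\na^iz_-||\na^jz_+|.
\]

\begin{lemma}\label{lemB}
We have $\|\omega_+\omega_-^{1/2}B_{N+1}\|\lesssim X^2$, and $\|m_k^+B_k\|\lesssim X^2$ for $N+2\leq k\leq K$.
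\end{lemma}

\begin{proof}
Let $N+1\leq k\leq K$ and consider a term $P=|\na^iz_-||\na^jz_+|$ of $B_k$. Then $i\leq k$ and $1\leq j\leq k$.

{\bf Case 1:} $i\leq N-1$. By \eqref{a} and $m_k^+\leq m_j^+$, we have $m_k^+\omega_-^{1/2}P\lesssim X\omega_-^{-1/2}m_j^+|\na^jz_+|$. Now apply \eqref{b}.

{\bf Case 2:} $i\geq N$ and $k=N+1$. Then $j\leq2$, and by \eqref{c},
\[
\|\omega_+\omega_-^{1/2}P\|\leq\|\omega_-\na^iz_-\|_{L^\infty_tL^2_x}\,\|\omega_-^{-1/2}\omega_+\na^jz_+\|_{L^2_tL^\infty_x}\lesssim X^2.
\]

{\bf Case 3:} $i\geq N$ and $k\geq N+2$. Then $j\leq6\leq N-1$. Since $\Phi_k/\omega$ is nonincreasing, $m_k^+/\omega_+\leq\Phi_k(R)\leq m_k^-$. Hence \eqref{a} gives $m_k^+P\lesssim Xm_k^-|\na^iz_-|$. Now apply \eqref{d}.
\end{proof}

\subsubsection{Estimates on the pressure}

\begin{lemma}\label{lemP}
We have $\|W\na^np\|\lesssim X^2$ for $1\leq n\leq N+2$, and $\|m_k^+\na^{k+1}p\|\lesssim X^2$ for $N+2\leq k\leq K$.
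\end{lemma}

\begin{proof}
Let $\cR_{ij}=\p_i\p_j\Delta^{-1}$ on the torus, with $\cR_{ij}1=0$. Taking the divergence of \eqref{MHD}, and summing over repeated indices, we find
\[
\p_ip=-\cR_{ij}(z_-\cdot\na z_+^j),\qquad\p_i\p_j\p^\beta p=-\cR_{ij}\p^\beta(\p_lz_-^q\,\p_qz_+^l).
\]
By Lemma \ref{lemStein} in the Appendix, for every admissible $\Phi$ and at each time,
\[
\|\Phi(\rho_+)\na^np\|_2\lesssim\|\Phi(\rho_+)B_k\|_2,\qquad1\leq n\leq k+1.
\]
Take for $\Phi(\rho_+)$ the weight $W$ (with $k=N+1$) or $m_k^+$, and use \eqref{W} and Lemma \ref{lemB}.
\end{proof}

\subsection{Energy estimates at all orders}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $|\alpha|=k\leq K$, $f=\p^\alpha z_+$ and $m=m_k^+$. Then $\dive f=0$ and
\begin{equation}\label{eqf}
(\p_t-\p_3)f+z_-\cdot\na f-\mu\Delta f=h-\na\p^\alpha p,\qquad h=-[\p^\alpha,z_-\cdot\na]z_+,\qquad|h|\lesssim B_k.
\end{equation}

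{\bf Step 1. A periodic ghost weight.} Fix $a\in\R$. The periodic function $\mathbf 1_{\{|s-a|_L\leq1\}}-1/L$ has mean zero, so it has a periodic primitive $H(s)$, which we may choose with $0\leq H\leq2$. Put
\[
\theta=2+\tfrac12H(x_3-t)-t/L,\qquad g=\mathbf 1_{S_a^+}.
\]
For $t\leq L/2$,
\[
1\leq\theta\leq3,\qquad(\p_t-\p_3)\theta=-g,\qquad|\na\theta|\leq\tfrac12(g+1/L).
\]
Multiply \eqref{eqf} by $\theta m^2f$ and integrate over the torus. Since $(\p_t-\p_3)m=0$, we obtain
\begin{equation}\label{id}
\frac12\frac d{dt}\int\theta m^2|f|^2+\frac12\int gm^2|f|^2+\mu\int\theta m^2|\na f|^2=J_0+J_1+J_2+J_3,
\end{equation}
where
\begin{align*}
J_0&=-\mu\int\bigl(\na(\theta m^2)\cdot\na\bigr)f\cdot f,&J_1&=\frac12\int z_-\cdot\na(\theta m^2)\,|f|^2,\\
J_2&=\int\theta m^2f\cdot h,&J_3&=-\int\theta m^2f\cdot\na\p^\alpha p.
\end{align*}

{\bf Step 2. The nonlinear terms.} We claim that
\begin{equation}\label{cubic}
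\int_0^T\bigl(|J_1|+|J_2|+|J_3|\bigr)\,dt\lesssim X^3.
\end{equation}
For $J_1$, note that $|\na(\theta m^2)|\lesssim m^2$ and $|z_-|\lesssim X/\omega_-$ by \eqref{a}, and apply \eqref{b}.

Suppose that $k\geq N+2$. By \eqref{d} and Lemmas \ref{lemB} and \ref{lemP}, the contributions of $J_2$ and $J_3$ are bounded by a multiple of
\[
\|mf\|\bigl(\|mB_k\|+\|m\na^{k+1}p\|\bigr)\lesssim X^3.
\]

Suppose now that $k\leq N+1$. By \eqref{b} and Lemma \ref{lemB},
\[
\int_0^T|J_2|\,dt\lesssim\|\omega_-^{-1/2}mf\|\,\|\omega_+\omega_-^{1/2}B_{N+1}\|\lesssim X^3.
\]
If $k=0$, then $m=\ell_+\lesssim\omega_-^{-1/2}W$ by \eqref{W}, and Lemma \ref{lemP} gives
\[
\int_0^T|J_3|\,dt\lesssim\|\omega_-^{-1/2}mf\|\,\|W\na p\|\lesssim X^3.
\]
If $1\leq k\leq N+1$, then $m=\omega_+$, and we integrate by parts: $J_3=\int\na(\theta m^2)\cdot f\,\p^\alpha p$. By \eqref{W},
\[
|\na(\theta m^2)|\lesssim m(g\omega_++\ell_+)\lesssim m\,(g+\omega_-^{-1/2})\,W.
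\]
Therefore
\[
\int_0^T|J_3|\,dt\lesssim\bigl(\|gmf\|+\|\omega_-^{-1/2}mf\|\bigr)\|W\na^kp\|\lesssim X^3.
\]
This proves \eqref{cubic}.

{\bf Step 3. The viscous term.} We have $|\na(\theta m^2)|\leq m\bigl(\frac12gm+\frac12m/L+6|\na m|\bigr)$. Since $\mu\leq1$, Young's inequality gives
\[
|J_0|\leq\frac\mu2\int m^2|\na f|^2+\frac14\int gm^2|f|^2+C\mu\int\bigl(|\na m|+m/L\bigr)^2|f|^2.
\]
The first two terms are absorbed by the left side of \eqref{id}. We integrate in time, take suprema in $t$ and $a$, and sum over $|\alpha|=k$ and both signs. The result is
\begin{equation}\label{Xk}
X_k^2\lesssim\cE^w(0)+X^3+V_k,\qquad V_k=\mu\sum_\pm\bigl\|(|\na m_k^\pm|+m_k^\pm/L)\na^kz_\pm\bigr\|^2.
\end{equation}
If $k\geq1$, then $|\na m_k^\pm|+m_k^\pm/L\lesssim m_k^\pm/\rho_\pm\leq m_{k-1}^\pm$ by \eqref{chain}. Thus $V_k\lesssim X_{k-1}^2$.

For $k=0$, we drop the signs. We have $|\na\ell|\leq2\ell/(\rho\log\rho)$, and polar coordinates give $\|(\rho\log\rho)^{-1}\|_3\lesssim(\log R)^{-2/3}$. By H\"older's inequality and \eqref{Sob} applied to $\ell z$,
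\[
\||\na\ell|z\|_2\lesssim(\log R)^{-\frac23}\bigl(\|\ell\na z\|_2+\||\na\ell|z\|_2+L^{-1}\|\ell z\|_2\bigr).
\]
For large $R$ the middle term is absorbed. As $\mu T/L^2\leq1/L\leq1/R$, we conclude that
\[
V_0\lesssim\bigl((\log R)^{-\frac43}+R^{-1}\bigr)X_0^2.
\]
For large $R_0$, \eqref{Xk} therefore gives $X_0^2\lesssim\cE^w(0)+X^3$. Induction on $k$ gives the same bound for every $X_k^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}
{\bf Step 1. Existence.} By Proposition \ref{prop}, $X\leq1/(2C_0)$ implies $X^2\leq2C_0\cE^w(0)$. Choose $\e_0$ with $2C_0\e_0^2<(2C_0)^{-2}$. By continuity in $T$,
\begin{equation}\label{Xbound}
X(T)^2\leq2C_0\,\cE^w(0)
\end{equation}
for all $T\leq L/2$ in the interval of existence. For fixed $\mu$ and $L$ the weights have positive lower bounds, so the $H^K$ norm stays bounded. Hence the solution exists up to $T=L/2$. We fix this $T$ from now on. Decreasing $\e_0$, we can make $X$ as small as we wish.

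{\bf Step 2. The characteristics are almost straight.} Let $\psi(t,y)$ be the flow of $Z_+=e_3+z_+$. By \eqref{a} we may assume $|z_+|\leq1$. Then $s(t)=\psi^3(t,y)+t$ satisfies $1\leq s'\leq3$, so $s([0,T])$ is shorter than the period $2L$. By \eqref{a} and \eqref{gamma},
\[
\int_0^T\bigl(|z_+|+|\na z_+|\bigr)(t,\psi(t,y))\,dt\lesssim X\int_0^T\gamma(s(t))\,dt\leq X.
\]
The equation for $\psi$ and Gronwall's inequality give $|\psi-y-te_3|+|\na_y\psi-I|\lesssim X$. The map $x^+(t,\cdot)$ is the inverse of $\psi(t,\cdot)$, and the same argument applies to $x^-$. Thus
\begin{equation}\label{straight}
|x^\pm-(x\mp te_3)|+|\na x^\pm-I|\lesssim X.
\end{equation}
It follows that $|\langle w_\mp\rangle-\rho_\pm|\lesssim X$ on $[0,T]\times Q_L$, and so $\Phi_k(\langle w_\mp\rangle)\sim m_k^\pm$. The bounds for $\cE^w_\pm$ and $\cD^w_\pm$ in \eqref{main1} now follow from \eqref{Xbound}.

{\bf Step 3. The fluxes.} Let $|a|\leq L/4$. By \eqref{straight}, the hypersurface $\{x_3^+=a\}$ lies in $\{|x_3-t-a|\leq\frac12\}$. Using also $\cL_+x_3^+=0$, we get
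\[
\na_{t,x}x_3^+=(-1,e_3)+O(X),\qquad\cL_-x_3^+=-2+O(X).
\]
For small $X$, the divergence-free space-time field $(1,Z_-)$ therefore satisfies $(1,Z_-)\cdot\nu\geq1$ on this hypersurface, where $\nu$ is the outer unit normal of $\{x_3^+\geq a\}$.

Let $|\alpha|=k\leq N+1$ and $F=mf$, with $m=m_k^+$ and $f=\p^\alpha z_+$ as before. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$. Apply the divergence theorem to $\chi(x_3-t-a)|F|^2(1,Z_-)$ on $\{0\leq t\leq T,\ x_3^+\geq a\}$. The lateral terms cancel, since $F$, $Z_-$ and $x_3^+$ are periodic in $x_1$ and $x_2$. We obtain
\begin{equation}\label{trace}
\int_{C^+_{T,a}}|F|^2\,d\sigma\lesssim\sup_{t\leq T}\|F\|_2^2+\iint_{S_a^+}\bigl(|F|^2+|\cL_-F|^2\bigr)\,dx\,dt.
\end{equation}
By \eqref{eqf},
\[
\cL_-F=(z_-\cdot\na m)f+\mu m\Delta f+m(h-\na\p^\alpha p).
\]
The first term is $O(|F|)$. For the second, $\sqrt\mu\,\Phi_k\leq\Phi_{k+1}$ when $k\leq N+1$, so
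\[
\|\mu m\Delta f\|\lesssim\sqrt\mu\,\|m_{k+1}^+\na^{k+2}z_+\|\leq X.
\]
The third is $O(X^2)$ in the norm $\|\cdot\|$, by Lemmas \ref{lemB} and \ref{lemP} and $m\leq\omega_+\leq W$. So the right side of \eqref{trace} is $O(X^2)$. Hence $\cF_\pm(T)\lesssim\cE^w(0)$, which completes the proof of \eqref{main1}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

\subsection{The small-data parabolic regime}
The following lemma is the classical small-data theorem \cite{Le,FK}. We include the proof to show that the constant does not depend on $L$.

\begin{lemma}\label{lemsmall}
There is $c=c(N)>0$ such that, if $\|z(s)\|_2\|\na z(s)\|_2<c\mu^2$ at some time $s$, then the solution is global and $\frac d{dt}\cE+\cD\leq0$ for $t>s$.
\end{lemma}

\begin{proof}
The basic energy identity is $\frac d{dt}\|z\|_2^2+2\mu\|\na z\|_2^2=0$. For $1\leq k\leq K$, test \eqref{eqf} with $f$, and do the same for $z_-$. The transport and pressure terms vanish, and H\"older's inequality gives
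\[
\frac12\frac d{dt}\|\na^kz\|_2^2+\mu\|\na^{k+1}z\|_2^2\leq C\sum_{i,j\geq1,\ i+j=k+1}\|\na^iz\|_3\|\na^jz\|_3\|\na^kz\|_3.
\]
For $1\leq n\leq k$ the function $\na^nz$ has mean zero. The scale-invariant embedding $\dot H^{1/2}\subset L^3$ and interpolation give
\[
\|\na^nz\|_3\lesssim\|z\|_{\dot H^{n+1/2}}\leq\|z\|_{\dot H^{1/2}}^{1-\vartheta_n}\|z\|_{\dot H^{k+1}}^{\vartheta_n},\qquad\vartheta_n=\frac n{k+1/2}.
\]
Here $\vartheta_i+\vartheta_j+\vartheta_k=2$, and $\|z\|_{\dot H^{1/2}}^2\leq\|z\|_2\|\na z\|_2$. So the right side of the energy inequality is at most $C_*(\|z\|_2\|\na z\|_2)^{1/2}\|\na^{k+1}z\|_2^2$, with $C_*=C_*(N)$.

Take $c=(2C_*)^{-2}$. As long as $\|z\|_2\|\na z\|_2<c\mu^2$, we have
\[
\frac d{dt}\|\na^kz\|_2^2+\mu\|\na^{k+1}z\|_2^2\leq0,\qquad0\leq k\leq K.
\]
The cases $k=0,1$ show that this condition persists. The $H^K$ norm therefore stays bounded, and the lemma follows.
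\end{proof}

\subsection{Decay mechanism and global extension}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $\cE^w(0)=\e^2$. Let $\mu^{-5}\leq t\leq L/2$, so that $\mu t\geq\mu^{-4}\geq16$.

{\bf Step 1. A good time.} Since $m_k^\pm\geq1$ for $k\leq N+1$, the diffusion terms in \eqref{Xbound} give
\[
\mu\int_0^t\sum_{k=1}^{N+2}\|\na^kz\|_2^2\,d\tau\lesssim\e^2.
\]
Hence there is $s\in[0,t]$ with
\begin{equation}\label{good}
\sum_{k=1}^{N+2}\|\na^kz(s)\|_2^2\lesssim\frac{\e^2}{\mu t}.
\end{equation}
In particular, $\|z(s)\|_2\|\na z(s)\|_2\lesssim\e^2(\mu t)^{-1/2}\leq\e_0^2\mu^2$. For small $\e_0$, Lemma \ref{lemsmall} applies. The solution is global, and
\begin{equation}\label{after}
\sup_{\tau\geq t}\cE(\tau)+\int_t^\infty\cD(\tau)\,d\tau\leq2\,\cE(s).
\end{equation}

{\bf Step 2. The energy at the good time.} By \eqref{Sob}, \eqref{good} and $\mu t\leq L^2$, we have $\|z(s)\|_6^2\lesssim\e^2/(\mu t)$. Let $\Lambda=(\mu t)^{1/4}\geq2$. We use H\"older's inequality on $\{\rho_\pm\leq\Lambda\}$, which has volume $O(\Lambda^3)$, and the weight $\ell_\pm$ on its complement:
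\[
\|z_\pm(s)\|_2^2\lesssim\Lambda^2\|z_\pm(s)\|_6^2+\frac{\|\ell_\pm z_\pm(s)\|_2^2}{\log^4\Lambda}\lesssim\frac{\e^2}{(\mu t)^{1/2}}+\frac{\e^2}{\log^4(\mu t)}.
\]
Together with \eqref{good}, this gives $\cE(s)\lesssim\e^2/\log^4(\mu t)$. By \eqref{after}, \eqref{main2} holds for $t\leq L/2$. Its left side is nonincreasing in $t$, so it also holds for larger $t$. This proves part (1).

{\bf Step 3. Choice of $n_0$ and $L_\mu$.} Choose $n_0\geq1$ with $\e_0^{n_0+2}<\e_\mu^2$. With $C$ as in \eqref{main2}, set
\[
T_\mu=\max\Bigl\{\mu^{-5},\ \mu^{-1}\exp\bigl((C\e_0^{-n_0})^{1/4}\bigr)\Bigr\},\qquad L_\mu=e^{n_0T_\mu}\geq e^{1/\mu}.
\]
If $L\geq L_\mu$ and $1\leq n\leq n_0$, then $\mu^{-5}\leq T_\mu\leq t_n\leq\log L\leq L/2$, so part (1) applies. At $t=t_n$ the right side of \eqref{main2} is at most
\[
C\e_0^2/\log^4(\mu T_\mu)\leq\e_0^{n_0+2}\leq\e_0^{n+2}.
\]
Since $t_{n_0}=\log L$, this proves part (2).
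\end{proof}

\section{Appendix}

\subsection{A weighted estimate for Riesz transforms on the torus}
The lemma below is a periodic version of Stein's theorem \cite{St} on power weights, and the proof is his commutator argument.

\begin{lemma}\label{lemStein}
Let $\Phi$ be admissible, $x_0\in\R^3$ and $V(x)=\Phi\bigl((R^2+|x-x_0|_L^2)^{1/2}\bigr)$. Then
\[
\|V\cR_{ij}f\|_2\leq C\|Vf\|_2,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We may take $x_0=0$ and $f$ smooth. Let $G_L$ be the Green function of the torus, so that $\Delta G_L=\delta-|Q_L|^{-1}$. We have $G_L(x)=L^{-1}G_1(x/L)$, and $G_1(x)+(4\pi|x|)^{-1}$ is smooth near $Q_1$. Hence $|\na^2G_L(x)|\leq C|x|_L^{-3}$. The operator $\cR_{ij}$ is a multiple of the identity plus principal value convolution with $\p_i\p_jG_L$. As $V$ is Lipschitz,
\[
V\cR_{ij}f(x)=\cR_{ij}(Vf)(x)+\int_{Q_L}\p_i\p_jG_L(x-y)\Bigl(\frac{V(x)}{V(y)}-1\Bigr)(Vf)(y)\,dy,
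\]
and the integral converges absolutely. By Plancherel's theorem, $\|\cR_{ij}(Vf)\|_2\leq\|Vf\|_2$. It remains to treat the integral.

Write $r=|x|_L$, $s=|y|_L$ and $d=|x-y|_L$, so that $|r-s|\leq d\leq r+s$. By admissibility, $V(x)/V(y)$ lies between $1$ and $(r/s)^{5/4}$. The absolute value $\kappa(x,y)$ of the kernel therefore satisfies
\[
\kappa(x,y)\lesssim
\begin{cases}
r^{-7/4}s^{-5/4},&s\leq r/2,\\
r^{-1}d^{-2}\,\mathbf 1_{\{d\leq3r\}},&r/2<s<2r,\\
s^{-3},&s\geq2r.
\end{cases}
\]
Integrating in polar coordinates on the three regions, we find
\begin{align*}
\int_{Q_L}\kappa\,s^{-3/2}\,dy&\lesssim r^{-7/4}\int_0^rs^{-3/4}\,ds+r^{-5/2}\cdot r+\int_r^\infty s^{-5/2}\,ds\lesssim r^{-3/2},\\
\int_{Q_L}\kappa\,r^{-3/2}\,dx&\lesssim s^{-5/4}\int_s^\infty r^{-5/4}\,dr+s^{-5/2}\cdot s+s^{-3}\int_0^sr^{1/2}\,dr\lesssim s^{-3/2}.
\end{align*}
By Schur's test with the function $|x|_L^{-3/2}$, the kernel $\kappa$ defines an operator on $L^2(Q_L)$ whose norm is bounded by an absolute constant.
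\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} H. Alfv\'en, \emph{Existence of electromagnetic-hydrodynamic waves}, Nature 150 (1942), 405--406.

\bibitem{Ali} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

\bibitem{BSS} C. Bardos, C. Sulem and P.-L. Sulem, \emph{Longtime dynamics of a conductive fluid in the presence of a strong magnetic field}, Trans. Amer. Math. Soc. 305 (1988), 175--191.

\bibitem{CL} Y. Cai and Z. Lei, \emph{Global well-posedness of the incompressible magnetohydrodynamics}, Arch. Ration. Mech. Anal. 228 (2018), 969--993.

\bibitem{FK} H. Fujita and T. Kato, \emph{On the Navier--Stokes initial value problem. I}, Arch. Rational Mech. Anal. 16 (1964), 269--315.

\bibitem{HXY} L.-B. He, L. Xu and P. Yu, \emph{On global dynamics of three dimensional magnetohydrodynamics: nonlinear stability of Alfv\'en waves}, Ann. PDE 4 (2018); arXiv:1603.08205.

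\bibitem{JRZ} F. Jiang, X. Ren and Y. Zhou, \emph{On global-in-time solutions of incompressible MHD equations with small Alfv\'en numbers}, arXiv:2604.23735.

\bibitem{Le} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934), 193--248.

\bibitem{Ro} J. C. Robinson, \emph{Using periodic boundary conditions to approximate the Navier--Stokes equations on $\R^3$ and the transfer of regularity}, arXiv:2008.04725.

\bibitem{ST} M. Sermange and R. Temam, \emph{Some mathematical questions related to the MHD equations}, Comm. Pure Appl. Math. 36 (1983), 635--664.

\bibitem{St} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. 8 (1957), 250--254.

\bibitem{WZ} D. Wei and Z. Zhang, \emph{Global well-posedness of the MHD equations via the comparison principle}, arXiv:1705.10010.

\bibitem{XZ} L. Xu and J. Zhang, \emph{Global existence and stability of viscous Alfv\'en waves in the large-box limit for MHD systems}, arXiv:2505.20086.

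\end{thebibliography}

\end{document}
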